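\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{thmtools,thm-restate}
\usepackage{parskip}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\MC}{Mc}
\DeclareMathOperator{\BS}{BS}
\DeclareMathOperator{\Hom}{Hom}
\let\phi\varphi

\title[Automorphisms of mapping tori]{Mapping tori of hyperbolic groups, automorphisms and finite classifying spaces}
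\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the mapping torus of an injective endomorphism of a torsion-free hyperbolic group $\Gamma$. We show that $\Out(G)$, $\Aut(G)$ and the McCool groups of $G$ are of type VF. This was known when $\Gamma$ is free and the endomorphism is surjective. It follows that the centraliser of any element of $\Out(\Gamma)$ or $\Aut(\Gamma)$ is of type VF.

The proof uses relative hyperbolicity and canonical actions on trees to reduce to the case where $G$ is virtually $\Gamma\times\Z$. The induction is carried by McCool groups in which the conjugating elements are remembered, and by their quotients by groups of twists.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mapping tori of hyperbolic groups}

An injective endomorphism $\phi$ of a group $\Gamma$ has a mapping torus, the ascending HNN extension
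\[G=\Gamma\ast_\phi=\langle \Gamma,t \mid tgt^{-1}=\phi(g) \text{ for } g\in\Gamma\rangle .\]
It comes with a homomorphism $\chi\colon G\to\Z$ which kills $\Gamma$ and sends $t$ to $1$. If $\phi$ is surjective then $G=\Gamma\rtimes\Z$, and if in addition $\Gamma$ is free of finite rank then $G$ is free-by-cyclic. This paper is about the finiteness properties of $\Out(G)$. Recall that a group is of \emph{type F} if it has a finite classifying space, and of \emph{type VF} if a subgroup of finite index does. Such groups are finitely presented.

The free-by-cyclic case has been settled in stages. Bogopolski, Martino and Ventura \cite{BMV} described $\Out(G)$ when $\Gamma=F_2$, and Levitt \cite{LevGBS} proved that it is of type VF when $\phi$ has finite order in $\Out(\Gamma)$. Andrew and Martino \cite{AM} proved that it is finitely generated when $\phi$ grows linearly or $\Gamma=F_3$. They identified the two things needed to go further: invariant trees, and control of the McCool groups of their vertex groups. Recently Andrew, Guerch, Horbez and Wade \cite{AGHW} supplied both, and showed that $\Out(G)$ and $\Aut(G)$ are of type VF for every finitely generated free-by-cyclic group.

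In all of this work $\Gamma$ is free and $\phi$ is surjective. We remove both assumptions.

\begin{restatable}{thm}{mainthm}\label{thm:main}
Suppose $G=\Gamma\ast_\phi$, where $\Gamma$ is a torsion-free hyperbolic group and $\phi$ is an injective endomorphism. Then $\Out(G)$ and $\Aut(G)$ are of type VF.
\end{restatable}

To our knowledge even finite generation is new, both for (torsion-free hyperbolic)-by-cyclic groups and for ascending HNN extensions of free groups. When $\Gamma$ is free the injectivity of $\phi$ is no restriction \cite{KapRemark}, so the theorem covers every endomorphism of $F_n$.

Given a family $\cH$ of subgroups of $G$, the \emph{McCool group} $\MC(G;\cH)\le\Out(G)$ consists of the outer automorphisms which have, for each $H\in\cH$, a representative that is the identity on $H$. Write $\MC^\chi(G;\cH)$ for its subgroup preserving $\chi$. The next two results are proved for automorphisms of free groups in \cite[Theorems 1.4 and 1.1]{AGHW}.

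\begin{restatable}{thm}{mccoolthm}\label{thm:mccool}
Suppose $G$ is as in Theorem~\ref{thm:main}, and $\cH$ is a finite family of finitely generated subgroups of $G$. Then $\MC(G;\cH)$ and $\MC^\chi(G;\cH)$ are of type VF.
\end{restatable}

\begin{restatable}{cor}{centcor}\label{cor:cent}
Suppose $\Gamma$ is a torsion-free hyperbolic group. Then in each of $\Out(\Gamma)$ and $\Aut(\Gamma)$, the centraliser of every element is of type VF.
\end{restatable}

The proof has a geometric half and an algebraic half. In the first (Sections~\ref{sec:endo} and~\ref{sec:thick}) we take $G$ apart. It is hyperbolic relative to smaller mapping tori which we call \emph{thick}. These can be cut repeatedly along canonical acylindrical splittings, until only soluble Baumslag--Solitar groups and virtual direct products remain. For surjective $\phi$ the relative hyperbolicity is a theorem of Dahmani and Krishna \cite{DK}. For non-surjective $\phi$ we give a direct proof of the statement we need. It adapts to free products Mutanguha's expanding relative immersions \cite{Mut}, and the use of pullbacks by Kapovich \cite{Kap} and Mutanguha. See \cite{Kri,Lin} for other results on relative hyperbolicity of ascending HNN extensions.

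In the second half (Sections~\ref{sec:aut} and~\ref{sec:periodic}) we put the automorphism groups back together. Type VF is not closed under extensions, and groups of twists can have torsion. We cannot remove this torsion using finite quotients of $G$, because $\Gamma$ is not assumed to be residually finite. Instead we prove a stronger statement which does survive gluing: certain marked McCool groups stay of type VF when any group of central twists is factored out. The results of \cite{AGHW} are not used, although one step has a close counterpart there, which we point out.

None of the words ``ascending'', ``hyperbolic'' and ``torsion-free'' can simply be dropped. The group $\Out(\BS(2,4))$ is not finitely generated \cite{CL}, and the same is true for an ascending HNN extension of $\Z^2$ (Example~\ref{ex:abelian}). If $\Gamma$ is a centreless hyperbolic group which is not virtually torsion-free, then $\Aut(\Gamma\times\Z)$ contains $\Gamma$ and is not of type VF. Such a $\Gamma$ exists provided some hyperbolic group is not residually finite \cite{KW}, as has been announced in \cite{OAI}. We do not treat virtually torsion-free $\Gamma$, or non-injective endomorphisms of general hyperbolic groups.

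\section{Background}

\subsection{Notation, and actions of mapping tori on trees}

We write $\Ad(g)$ for $x\mapsto gxg^{-1}$, and $C_G(H)$ and $Z(H)$ for centralisers and centres. The trivial group counts as cyclic. Trees are simplicial unless we say otherwise, and we subdivide to avoid inversions. A \emph{splitting} is a minimal action on a tree which is not a point; it is \emph{free} or \emph{cyclic} if the edge stabilisers are trivial or cyclic. An action is \emph{acylindrical} if the segments with non-trivial stabiliser have bounded length. An automorphism $\alpha$ \emph{preserves} a tree $T$ if there is an automorphism $\alpha_T$ of $T$ with $\alpha_T(gx)=\alpha(g)\alpha_T(x)$. This map is unique when the action is minimal and irreducible. As in \cite{AM}, $T$ is \emph{canonical} if every automorphism preserves it.

\begin{defn}
From now on a \emph{mapping torus} is a group $G$ with a homomorphism $\chi\colon G\to\Z$, such that $G=\langle\Gamma,t\rangle$ for some torsion-free hyperbolic subgroup $\Gamma\le\ker\chi$ and some $t$ with $\chi(t)>0$ and $t\Gamma t^{-1}\le\Gamma$. We call $\Gamma$ a \emph{base}. The \emph{rank} of $G$ is the least number of generators of a base.
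\end{defn}

Thus $G=\Gamma\ast_\phi$ with $\phi=\Ad(t)|_\Gamma$. It is of type F and has Euler characteristic zero. We always write $K=\ker\chi=\bigcup_n t^{-n}\Gamma t^n$. Subgroups of $G$ carry the restriction of $\chi$, and are \emph{transverse} if they are not contained in $K$. We say $G$ is \emph{periodic} if $\phi$ is an automorphism of finite order in $\Out(\Gamma)$. The mapping tori of rank at most one are $\Z$ and the groups $\BS(1,n)$.

The next two lemmas are familiar when $\phi$ is surjective; compare \cite[Section 2.1]{AM}.

\begin{lem}\label{lem:set}
Suppose a mapping torus $G$ acts on a set $X$, and $X_0\subseteq X$ is a finite union of $\Gamma$-orbits with $tX_0\subseteq X_0$ and $GX_0=X$. Then every $G$-orbit contains a point $x\in X_0$ such that $G_x$ is a mapping torus with base $\Gamma_x$.
\end{lem}

\begin{proof}
Since $t$ induces a self-map of the finite set $\Gamma\backslash X_0$, each orbit contains some $x\in X_0$ whose image is periodic, of least period $p$ say. Some $s\in\Gamma t^p$ fixes $x$, and $s\Gamma_xs^{-1}\le\Gamma_x$. If $g\in G_x$ and $m$ is large then $s^mg\in\Gamma t^j$ with $j\ge0$. This element fixes $x$, so $p$ divides $j$ and $s^mg\in\Gamma_xs^{j/p}$.
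\end{proof}

\begin{lem}\label{lem:tree}
Suppose $T$ is a splitting of a mapping torus $G$, and $\Gamma$ fixes no ray of $T$. Then the edge stabilisers are transverse. If they are cyclic, then $K$ acts freely on the edges, and each vertex stabiliser is a mapping torus with a base conjugate to a proper free factor of $\Gamma$.
\end{lem}

The hypothesis holds for cyclic splittings if $\Gamma$ is not cyclic. It also holds if $\Gamma\ne1$ and either $T$ is acylindrical or $K$ acts freely on its edges.

\begin{proof}
If $\Gamma$ fixed a point $x$, it would fix every $t^{-n}x$ with $n\ge 0$. Then either $t$ is hyperbolic and $\Gamma$ fixes a ray, or $t$ is elliptic and $G$ fixes the midpoint of $[x,t^{-1}x]$. So $\Gamma$ has a minimal subtree $T_\Gamma$, on which it acts cocompactly, and $tT_\Gamma\subseteq T_\Gamma$. The union of the trees $t^{-n}T_\Gamma$ is $G$-invariant, so it is $T$. Apply Lemma~\ref{lem:set} to the edges and to the vertices, and note that a transverse cyclic group meets $K$ trivially.
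\end{proof}

\begin{lem}\label{lem:converse}
Let $\chi\colon G\to\Z$ be a homomorphism. If $G$ is the fundamental group of a finite graph of mapping tori with transverse cyclic edge groups, then $G$ is a mapping torus.
\end{lem}

\begin{proof}
The kernel $K$ acts on the Bass--Serre tree cocompactly and with trivial edge stabilisers. So $K=K_1\ast\dots\ast K_r\ast F$, where $F$ is free of finite rank and the $K_i$ are the stabilisers of representatives $v_i$ of the $K$-orbits of vertices. Choose $t$ with $\chi(t)$ positive and minimal. Then $tv_i=u_iv_{\sigma(i)}$ for a permutation $\sigma$ and elements $u_i\in K$. Put $t_i=u_i^{-1}t$.

The product $s$ of the $t_j$ around the cycle of $\sigma$ starting at $i$ fixes $v_i$, and $\chi(s)$ generates $\chi(G_{v_i})$. So $G_{v_i}$ has bases $B_i$ with $sB_is^{-1}\le B_i$ which contain any prescribed finite subset of $K_i$. Transporting them along the cycles, we get bases with $t_iB_it_i^{-1}\le B_{\sigma(i)}$ for all $i$. Take them so large that $B=B_1\ast\dots\ast B_r\ast F$ contains every $u_i$ and $tFt^{-1}$, and generates $G$ together with $t$. Then $tBt^{-1}\le B$, so $B$ is a base.
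\end{proof}

\subsection{Trees of cylinders}

Suppose that the edge stabilisers of a splitting $T$ are all infinite cyclic, or all virtually $\Z^2$. The edges whose stabilisers lie in one commensurability class $a$ form a subtree, called a cylinder. Its stabiliser is the commensurator of $a$, which we denote by $P(a)$. The \emph{tree of cylinders} $T_c$ of Guirardel and Levitt \cite{GLcyl} has a vertex for each cylinder, a vertex for each vertex of $T$ lying in at least two cylinders, and edges recording inclusion. It is minimal (possibly a point), and depends only on the deformation space of $T$, that is, on which subgroups are elliptic.

Subgroups which are elliptic in $T$ are elliptic in $T_c$. If $T$ is a cyclic splitting then every $\Z^2$ is elliptic in $T_c$, because a $\Z^2$ which is not elliptic in $T$ has an axis lying in one cylinder.

\subsection{Hyperbolic and relatively hyperbolic groups}

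We use the following facts about a torsion-free hyperbolic group $\Gamma$.
\begin{enumerate}[(H1)]
\item If $\Gamma$ is one-ended, every injective endomorphism of $\Gamma$ is surjective \cite{Sel97}.
\item The fixed subgroup of an automorphism of $\Gamma$ is quasiconvex \cite{Neu}.
\item Every system of equations over $\Gamma$ in finitely many variables is equivalent to a finite subsystem \cite{Sel09}.
\item $\Out(\Gamma)$ is of type VF \cite{GLmc}. So $\Out(\Gamma)$ and $\Aut(\Gamma)$ are virtually torsion-free.
\end{enumerate}

A subgroup of a torsion-free relatively hyperbolic group is \emph{elementary} if it is cyclic or parabolic. Maximal elementary subgroups are malnormal, and distinct ones meet trivially.

\begin{thm}[{\cite[Sections 3.3 and 4]{GLrel}}]\label{thm:jsj}
Suppose $G$ is torsion-free, non-elementary and hyperbolic relative to a finite family $\cP$ of infinite finitely generated subgroups. Let $\cH$ be a finite family of finitely generated subgroups, and suppose $G$ has no free splitting in which $\cP\cup\cH$ is elliptic. Let $O\le\MC(G;\cH)$ be the subgroup preserving the conjugacy class of each member of $\cP$. Then $O$ preserves a minimal acylindrical tree $T$, with finitely generated edge stabilisers, in which $\cP\cup\cH$ is elliptic. Each edge joins a vertex of the first kind below to a vertex of another kind.
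\begin{description}
\item[Elementary] $G_v$ is maximal elementary, and determines $v$ among such vertices.
\item[Rigid] $G_v$ is non-elementary, and the automorphisms which represent elements of $O$ and fix $v$ have finite image in $\Out(G_v)$.
\item[QH] $G_v$ is the fundamental group of a compact hyperbolic surface. The incident edge groups, and the intersections of $G_v$ with conjugates of members of $\cH$, lie in boundary subgroups or are trivial.
\end{description}
\end{thm}

\subsection{Groups of type VF}

\begin{lem}\label{lem:ext}
A group $E$ with a normal subgroup $N$ is of type VF if either $N$ is of type F and $E/N$ is of type VF, or $N$ is of type VF and $E/N$ is virtually polycyclic.
\end{lem}

\begin{proof}
The first case holds because type F is closed under extensions. In the second, $N$ has a characteristic subgroup $N_0$ of finite index and type F, and $E/N_0$ is virtually polycyclic and hence of type VF.
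\end{proof}

\begin{defn}
A pair $(E,D)$ is \emph{good} if $D$ is a finitely generated central subgroup of $E$, and $E/D'$ is of type VF for every $D'\le D$. A finitely generated abelian subgroup $B\le E$ is \emph{full} if every finite index subgroup of $B$ contains $B\cap E_1$ for some $E_1$ of finite index in $E$; equivalently, if the map of profinite completions $\widehat B\to\widehat E$ is injective.
\end{defn}

Note that if $E_1$ has finite index in $E$, then $(E,D)$ is good exactly when $(E_1,D\cap E_1)$ is.

\begin{lem}\label{lem:good}
Let $A\le B$ be finitely generated abelian normal subgroups of $E$.
\begin{enumerate}[(i)]
\item If $B$ is full and $E/B$ is of type VF, then $E/A$ is of type VF.
\item If $B$ is central, then $(E,B)$ is good if and only if $B$ is full and $E/B$ is of type VF. In particular, finite products of good pairs are good.
\item If $A$ is full in $E$ and $B/A$ is full in $E/A$, then $B$ is full in $E$.
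\end{enumerate}
\end{lem}

\begin{proof}
For (i), choose $n\ge1$ such that $B_1=B^nA$ has $B_1/A$ torsion-free. Choose $E_1$ of finite index with $E_1\cap B\le B_1$ and $E_1B/B$ of type F. Then $E_1B_1/A$ has the free abelian normal subgroup $B_1/A$ with quotient $E_1B/B$, so is of type F. This gives one direction of (ii). For the other, if $B'$ has finite index in $B$, the preimage of a torsion-free finite index subgroup of $E/B'$ meets $B$ in $B'$. Part (iii) follows from the exactness of $\widehat A\to\widehat B\to\widehat{B/A}$.
\end{proof}

\section{Non-surjective endomorphisms}\label{sec:endo}

\subsection{Strategy}

Until Subsection~\ref{sub:cent} we assume that $\chi(t)=1$ and that
\begin{equation}\tag{$\dagger$}\label{eq:dagger}
\text{$\Gamma$ is not cyclic, $\phi(\Gamma)\ne\Gamma$, and $\phi(\Gamma)$ lies in no proper free factor of $\Gamma$.}
\end{equation}
The last condition is harmless, since a free factor containing $\phi(\Gamma)$ is again a base. We proceed as follows.
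\begin{itemize}
\item Represent $\phi$ by a map of a free splitting which multiplies all distances by a constant.
\item Pass to the direct limit, an $\R$-tree on which $G$ acts by homotheties.
\item Show that $G$ is relatively hyperbolic if translates of edges overlap boundedly there, and has a cyclic splitting if they do not.
\end{itemize}

\subsection{Constructing a tree}

For free groups, a more precise form of the following is due to Mutanguha \cite{Mut}, and the idea of collapsing the short edges of the graphs for $\phi^n(\Gamma)$ is his.

\begin{prop}\label{prop:immersion}
Assume \eqref{eq:dagger}. There are a free splitting $T$ of $\Gamma$ with an invariant metric, a number $\lambda\ge1$ and a map $f\colon T\to T$ such that
\begin{enumerate}[(i)]
\item $f(gx)=\phi(g)f(x)$, and $f$ sends vertices to vertices;
\item $d(f(x),f(y))=\lambda d(x,y)$ for all $x,y$, and if $\lambda=1$ then $f$ sends edges to edges;
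\item no proper non-empty $\Gamma$-invariant union of edges is mapped into itself by $f$.
\end{enumerate}
\end{prop}

\begin{proof}
By Kurosh's theorem the preimage under $\phi$ of a free factor is a free factor. So, by induction, no $\phi^n(\Gamma)$ lies in a proper free factor. By (H1), $\Gamma$ is freely decomposable.

\emph{Step 1: an invariant deformation space.} Given a free splitting $S$, let $S_n\subseteq S$ be the minimal subtree of $\phi^n(\Gamma)$. We regard it as a free splitting of $\Gamma$, acting through $\phi^n$. First let $S$ be a Grushko tree, with trivial or one-ended vertex groups. These are elliptic in $S_1$, so every subgroup elliptic in $S_n$ is elliptic in $S_{n+1}$. Chains of free factor systems have bounded length, so the elliptic subgroups are constant from some $N$ onwards. Replace $S$ by $S_N$. Now all the $S_n$ have the same elliptic subgroups, and $\phi^N$ maps each non-trivial vertex group into a one-ended Grushko factor.

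The map $\phi$ induces a self-map $\sigma$ of the finite set of conjugacy classes of non-trivial vertex groups. Suppose that the class of $B$ is periodic, so that some $\psi=\Ad(g)\phi^p$ maps $B$ into itself. Then $\psi^N(B)$ lies in a one-ended factor $A$, and $A\le B$ because $A$ is elliptic. By (H1), $\psi^N(A)=A$. So $B=A$, and $\psi(B)=B$. Hence, if $\sigma$ is a permutation, $\phi$ maps every non-trivial vertex group \emph{onto} a vertex group.

\emph{Step 2: the graphs $\Delta_n=\phi^n(\Gamma)\backslash S_n$ have unboundedly many edges.} The natural map $\Delta_{n+1}\to\Delta_n$ is surjective, as otherwise $\phi^{n+1}(\Gamma)$ would lie in a proper free factor of $\phi^n(\Gamma)$. If the number of edges were bounded, this map would be bijective on edges for some $n$. The two graphs have the same first Betti number, namely the rank of $\Gamma$ modulo its elliptic elements. So the map would be bijective on vertices. They also have the same number of vertices with non-trivial group, so $\sigma$ would be a permutation. By Step 1 the map would be an isomorphism of graphs of groups, giving $\phi^{n+1}(\Gamma)=\phi^n(\Gamma)$, a contradiction.

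\emph{Step 3: collapsing.} Since $S$ and $S_1$ have the same elliptic subgroups, there are equivariant Lipschitz maps between them in both directions. This gives a $\phi$-equivariant quasi-isometric embedding $f_0\colon S\to S$. It sends ends of $S_n$ injectively to ends of $S_{n+1}\subseteq S_n$, and preserves medians up to a bounded error. Each branch point of $S_n$ is the median of three ends of $S_n$, so its image is uniformly close to a branch point of $S_n$. If it has non-trivial stabiliser then its image is itself a branch point. We obtain constants $\kappa,C\ge1$, independent of $n$, and $\phi$-equivariant self-maps $h$ of the set of branch points of $S_n$, such that
\[d(hx,hy)\le\kappa d(x,y)+C,\qquad d(hy,[hx,hz])\le C\ \text{ if } y\in[x,z].\]

Call a segment between consecutive branch points of $S_n$ a natural edge. The number of orbits of natural edges is bounded in terms of the rank of $\Gamma$, so by Step 2 their greatest length is unbounded. By the pigeonhole principle there are $n$ and $L\ge C$ such that no natural edge of $S_n$ has length in $(L,\kappa L+C]$, and some natural edge is longer than this. Collapse the natural edges of length at most $L$, obtaining a free splitting $S'$ whose edges are the remaining natural edges.

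Branch points at distance at most $\kappa L+C$ have the same image in $S'$. So by the first inequality $h$ descends to the vertices of $S'$. The induced map preserves betweenness by the second inequality, since the median of $hx,hy,hz$ is a branch point. Extend it linearly over edges.

Finally, collapse a maximal proper $\Gamma$-invariant set of edges of $S'$ whose images cross only edges of that set. We get a free splitting $T$ and a map $f$ which satisfies (i) and (iii) and preserves betweenness. It is not constant, since $\phi(\Gamma)$ is not elliptic, so by maximality it collapses no edge. Hence it is injective and its transition matrix is irreducible. Assign lengths using a Perron--Frobenius eigenvector to get (ii). If the eigenvalue $\lambda$ is $1$, the matrix is a permutation matrix.
\end{proof}

Let $Y$ be the direct limit of $T\xrightarrow{f}T\xrightarrow{f}\cdots$, with the metric extending that of the first copy of $T$. It is an $\R$-tree. The group $G$ acts on it with $t|_T=f$ and $Y=\bigcup_nt^{-n}T$, and $g$ multiplies distances by $\lambda^{\chi(g)}$. Conjugating by powers of $t$ shows that $K$ acts with trivial arc stabilisers. If $\lambda=1$ then $Y$ is simplicial.

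\subsection{Relative hyperbolicity}

\begin{prop}\label{prop:dichotomy}
Assume \eqref{eq:dagger}. Then $G$ has a cyclic splitting, or is hyperbolic relative to finitely many mapping tori whose bases are proper free factors of $\Gamma$.
\end{prop}

If $\lambda=1$ then $Y$ is a cyclic splitting, so suppose $\lambda>1$. For a coset $u=g\Gamma$ let $T_u=gT\subseteq Y$, with the simplicial structure and the metric $d_u$ transported by $g$. The \emph{parent} of $u$ is $u^+=gt^{-1}\Gamma$. Each edge of $T_u$ is an edge path in $T_{u^+}$, and $d_{u^+}=\lambda d_u$ on $T_u$. Any two cosets have a first common ancestor $u\vee u'$, where a coset counts as its own ancestor. The proposition follows from the next two lemmas, which concern this condition:
\begin{enumerate}[(B)]
\item[(B)] there is $L$ such that $e\cap e'$ has $d_{u\vee u'}$-length at most $L$, whenever $e$ is an edge of $T_u$ and $e'$ is an edge of $T_{u'}$.
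\end{enumerate}

\begin{lem}
If (B) holds, then $G$ is hyperbolic relative to finitely many mapping tori whose bases are vertex groups of $T$.
\end{lem}

\begin{proof}
Build a connected $2$-complex $X$ as follows. Its vertices are the points of $Y$ which are vertices of some $T_u$. For each edge $e$ of each $T_u$ it has an edge $(u,e)$, and a $2$-cell bounded by $(u,e)$ and the corresponding edge path in $T_{u^+}$. Then $G$ acts on $X$ cocompactly, and freely on edges. The vertex stabilisers are as claimed, by Lemma~\ref{lem:set}. By a theorem of Mart\'inez-Pedroza \cite{MP}, a group acting in this way is hyperbolic relative to its vertex stabilisers provided every closed edge path of length $\ell$ bounds an integral $2$-chain of $\ell^1$-norm $O(\ell)$.

Let $(u_1,e_1),\dots,(u_\ell,e_\ell)$ be such a path. For a coset $u$, let $c_u$ be the sum of the oriented segments $e_i$ for which $u$ is an ancestor of $u_i$, regarded as a $1$-chain in $T_u$. It vanishes if $u$ is an ancestor of all the $u_i$, since $T_u$ is a tree. So only finitely many $c_u$ are non-zero. Replace each edge of each $c_u$ by its $2$-cell and add up. The boundary of this $2$-chain telescopes to the given path. It therefore suffices to bound $\sum_u|c_u|$, where $|c_u|$ is the $d_u$-length of $c_u$, counted with multiplicity.

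Subdivide the finite tree $\bigcup e_i\subseteq Y$ so that each $e_i$ is an edge path. Freely reducing the closed path $e_1\cdots e_\ell$ matches the small edges in oppositely oriented pairs, without crossings. The pairs $\{i,j\}$ such that part of $e_i$ is matched with part of $e_j$ are the edges of an outerplanar graph on $\ell$ vertices, so there are at most $2\ell$ of them. The parts matched between $e_i$ and $e_j$ contribute to $c_u$ only if $u$ is an ancestor of exactly one of $u_i$ and $u_j$. For each $k\ge1$ at most two such $u$ lie $k$ steps below $u_i\vee u_j$, and by (B) each receives length at most $L\lambda^{-k}$. So $\sum_u|c_u|\le4L\ell/(\lambda-1)$.
\end{proof}

\begin{lem}
If (B) fails, then $G$ has a cyclic splitting.
\end{lem}

\begin{proof}
We use a remark which follows from the freeness of the action on edges. Consider finitely many $\Gamma$-orbits of subtrees of $T$, indexed by cosets of subgroups which act on them cocompactly. Then each edge lies in only finitely many of the subtrees. So there are finitely many orbits of pairs sharing an edge, and the stabiliser of such a pair acts cocompactly on its intersection. In particular, distinct axes from finitely many orbits have overlaps of bounded length. (An axis here is that of an element of $\Gamma$.)

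Suppose $k\in K$ and $T\cap kT$ contains a tripod. Then $k$ sends a direction at a vertex of $T$ to another such direction. There are finitely many $\Gamma$-orbits of these, and $K$ acts freely on directions in $Y$. So $k$ lies in one of finitely many double cosets of $\Gamma$. We can therefore fix $n$ such that $T_u\cap T_{u'}$ contains no tripod whenever $u$ and $u'$ are both exactly $n$ steps below $u\vee u'$. When $u\vee u'$ is the coset $\Gamma$, the remark applies to these trees. It shows that $T_u\cap T_{u'}$ either has bounded length or belongs to one of finitely many orbits of axes.

Now take edges $e,e'$ as in (B), translated so that $u\vee u'=\Gamma$. If $u$ or $u'$ is fewer than $n$ steps below $\Gamma$, then $e\cap e'$ has bounded length. Otherwise $e\cap e'$ lies in one of the intersections just described. Since (B) fails, some axis contains arbitrarily long subsegments of $\Gamma$-translates of paths $f^m(e_0)$, with $e_0$ an edge of $T$. So for every $k\ge0$ it contains a $\Gamma$-translate of the $f^k$-image of an edge. Call an axis with this property a \emph{leaf}.

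The image of a leaf under $f$ is a leaf. There are no more orbits of leaves than of edges, since otherwise finitely many orbits would contain distinct leaves with arbitrarily long overlaps. So there are a leaf $l$ and an element $s\in\Gamma t^p$, with $p\ge1$, such that $sl=l$. Suppose $l\cap gl$ contains an arc, where $g\in G$. For large $m$ we have $s^mg\in\Gamma t^j$ with $j\ge0$, so $s^mgl$ is a leaf. Its overlap with $l$ is $s^m(l\cap gl)$, which is arbitrarily long. Hence $gl=l$.

By Proposition~\ref{prop:immersion}(iii) every edge of $T$ lies in a $G$-translate of $l$. So these translates form a transverse covering of $Y$: two of them share at most one point, and each arc is covered by finitely many. The incidence graph of the translates and their intersection points is then a tree \cite[Lemma 4.7]{Gui}. No vertex of it is fixed by $G$, since $\Gamma$ neither fixes a point nor preserves a line in $Y$. An element of $K$ which preserves $l$ and fixes a point of it has trivial square, so is trivial. Thus the edge stabilisers embed in $\Z$.
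\end{proof}

\subsection{Centralisers and commensurators}\label{sub:cent}

We now drop the assumption \eqref{eq:dagger}.

\begin{lem}\label{lem:fix}
The fixed subgroup $J$ of an injective endomorphism $\phi$ of a torsion-free hyperbolic group $\Gamma$ is quasiconvex.
\end{lem}

\begin{proof}
We induct on the rank of $\Gamma$. Using (H2), and restricting to a free factor if one contains $\phi(\Gamma)$, we may assume \eqref{eq:dagger}. Take $f\colon T\to T$ and $Y$ as above, so that $J$ commutes with $t$. If $J\cap\Gamma_v\ne1$ then $f(v)=v$, so $\phi(\Gamma_v)\le\Gamma_v$ and $J\cap\Gamma_v$ is quasiconvex by induction.

If $\lambda>1$, every element of $J$ has translation length zero, and so $J$ fixes a vertex. If $\lambda=1$ and $t$ is hyperbolic in $Y$, then $J$ preserves its axis and is cyclic. Otherwise $t$ has a fixed subtree, which lies in $T$. If $e$ and $ge$ are edges of it, with $g\in\Gamma$, then $\phi(g)e=ge$ and so $g\in J$. Thus $J$ acts cocompactly on a subtree of a free splitting, with quasiconvex vertex stabilisers. By normal forms it is undistorted, and hence quasiconvex.
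\end{proof}

\begin{lem}\label{lem:cent}
Let $G$ be a mapping torus.
\begin{enumerate}[(i)]
\item If $H$ is finitely generated and transverse, then $C_G(H)\cap K$ is hyperbolic.
\item The commensurator $P$ of a transverse subgroup $\langle s\rangle$ is a periodic mapping torus, containing $(P\cap K)\times\langle s^N\rangle$ with finite index for some $N$.
\item The commensurator of an infinite cyclic subgroup of $K$ is metabelian. The commensurator of a subgroup isomorphic to $\Z^2$ is a periodic mapping torus with base $\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), choose finitely many generators of $H$ on which $\chi$ is positive. After conjugating by a power of $t$, each has the form $s=gt^k$ with $g\in\Gamma$ and $k>0$. Every element of $K$ is conjugated into $\Gamma$ by all large powers of $s$. So $C_G(s)\cap K=\Fix\psi$, where $\psi=\Ad(s)|_\Gamma$. Now use Lemma~\ref{lem:fix} and the fact that finite intersections of quasiconvex subgroups are quasiconvex.

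For (ii), take $s$ of the same form. Applying $\chi$ shows that $P=\bigcup_nC_G(s^{n})$, so $P\cap K=\bigcup_n\Fix\psi^{n!}$. The sets $V_n$ of endomorphisms of $\Gamma$ which are the identity on $\Fix\psi^{n!}$ form a descending chain of solution sets of equations. By (H3) the chain is constant from some $m$ onwards. Since $\psi^{m!}\in V_m$, we get $P\cap K=\Fix\psi^{m!}$.

For (iii), $K$ is an ascending union of torsion-free hyperbolic groups. So roots in $K$ are unique, and the commensurator $C$ in $K$ of a subgroup $\langle c\rangle\ne1$ is locally cyclic. This gives the first claim. A subgroup $A\cong\Z^2$ has the form $\langle c,s\rangle$ with $c\in K$ and $\chi(s)>0$. By uniqueness of roots $s$ centralises $C$, which is therefore cyclic by (i). So the commensurator of $\langle c\rangle$ in $G$ is $\Z\rtimes\Z$, and it is also the commensurator of $A$.
\end{proof}

\section{Thick mapping tori}\label{sec:thick}

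\subsection{Linear mapping tori}

\begin{defn}
A mapping torus is \emph{linear} if it acts on a tree (possibly a point) so that each vertex stabiliser commensurates a transverse cyclic subgroup and each edge stabiliser contains $\Z^2$.
\end{defn}

The model is a free-by-cyclic group of linear growth, for which the next tree is essentially the one in \cite[Section 5.2]{AM}.

\begin{prop}\label{prop:linear}
Suppose $G$ is linear and not periodic. Then $G$ has a canonical acylindrical splitting whose vertex stabilisers are periodic mapping tori and whose edge stabilisers are virtually $\Z^2$. The automorphisms fixing an edge $e$ have finite image in $\Out(G_e)$.
\end{prop}

\begin{proof}
Call a commensurability class $z$ of infinite cyclic subgroups \emph{large} if $P(z)$ contains $F_2$. Large classes are transverse, by Lemma~\ref{lem:cent}(iii). Call a commensurability class $a$ of virtually $\Z^2$ subgroups a \emph{torus}, and write $z<a$ if a member of $z$ lies in a member of $a$. Let $W$ be the graph of the relation $<$ on the large classes and on those tori which lie above at least two large classes. Then $\Aut(G)$ acts on $W$. We show that $W$ is a tree.

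Take a minimal tree as in the definition, and equivariantly choose a transverse class $z_v$ commensurated by each $G_v$. Collapse the edges whose ends have the same class. By Lemma~\ref{lem:cent}(ii), every $\Z^2$ in $P(z_v)$ contains a member of $z_v$. So the stabiliser of a remaining edge $[v,w]$ commensurates a $\Z^2$ generated by members of $z_v$ and $z_w$, and is virtually $\Z^2$. Let $U$ be the tree of cylinders. Neither tree is a point, as $G$ is not periodic.

The vertices of $U$ are tori and some of the old vertices $v$. Two edges at an old vertex $v$ have non-commensurable stabilisers, each containing a member of $z_v$. So $z_v$ is large, and
\begin{equation}\tag{$*$}\label{eq:star}
\text{an infinite cyclic group fixing two edges at $v$ belongs to $z_v$.}
\end{equation}

Conversely, let $z$ be large. Its members are elliptic, since the stabiliser of a line in $U$ contains no $F_2$. The union of their fixed sets is a $P(z)$-invariant subtree. If it contains two edges at an old vertex $v$, then $z=z_v$. If not, it contains at most one torus, and so $P(z)$ fixes a vertex. This must be an old vertex $v$. Then members of $z$ and $z_v$ commute, and again $z=z_v$, since otherwise $P(z)$ would commensurate a $\Z^2$.

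At each torus $a$ of $U$, fold together the edges $[a,v]$ and $[a,v']$ whenever $z_v=z_{v'}$. The result is a tree $U'$. If two old vertices have the same class, then by \eqref{eq:star} so do all old vertices between them. So the vertices of $U'$ which are not tori correspond bijectively to the large classes. Suppose $z\ne z'$ are large and $z,z'<a$. A member of $a$ fixes the path from $z$ to $z'$, so every edge stabiliser on it belongs to $a$, and the path is $z,a,z'$. Hence $W$ is $U'$ with its tori of valence one removed.

The tree $W$ is cocompact and has no vertices of valence one, so it is minimal. Its vertex stabilisers are periodic by Lemma~\ref{lem:cent}, so it is not a point. Property \eqref{eq:star} still holds, so it is acylindrical. Finally, each torus $a$ has finite valence, because the incident edge groups have finite index in $P(a)$. So if $G_e\cong\Z^2$, the automorphisms fixing $e$ preserve a finite set of at least two maximal cyclic subgroups of $G_e$, and act on $G_e$ through a finite group. Otherwise $G_e$ is a Klein bottle group, and $\Out(G_e)$ is finite.
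\end{proof}

\subsection{Cyclic splittings}

\begin{defn}
The \emph{thick} mapping tori form the smallest class which contains those that are linear or of rank at most one, and contains every mapping torus that is a finite graph of thick mapping tori with transverse cyclic edge groups.
\end{defn}

Say that an action on a tree is \emph{relative to tori} if every $\Z^2$ is elliptic. In such a tree every non-cyclic periodic mapping torus is elliptic, by Serre's lemma, since each of its elements has a power in a $\Z^2$. Acylindrical actions are relative to tori.

\begin{lem}\label{lem:alternative}
A thick mapping torus $G$ is linear or has a cyclic splitting relative to tori.
\end{lem}

\begin{proof}
The groups $\Z$ and $\BS(1,\pm1)$ are periodic, hence linear. The other groups $\BS(1,n)$ split over $\Z$ and contain no $\Z^2$. By induction we may suppose that $G$ has a splitting $T$, with transverse cyclic edge groups, whose vertex groups satisfy the lemma. The tree $T_c$ is relative to tori. If some edge of it has cyclic stabiliser, we collapse the other orbits of edges and are done.

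Otherwise each edge stabiliser of $T_c$ is non-cyclic. It is the commensurator of a transverse cyclic group in some $G_v$, so it is periodic. Hence we may refine $T_c$ at a vertex $v$ of $T$ using any splitting of $G_v$ relative to tori. If some such $G_v$ has a cyclic splitting relative to tori, refine using it and collapse the edges of $T_c$. If none does, they are all linear. Refining the non-periodic ones by Proposition~\ref{prop:linear} then shows that $G$ is linear.
\end{proof}

\begin{lem}\label{lem:closure}
Suppose a thick mapping torus $G$ acts on a tree $S$ relative to tori, and $K$ acts freely on the edges. Then every transverse vertex stabiliser $G_x$ is thick.
\end{lem}

\begin{proof}
We may assume that $G_x$ is neither cyclic nor equal to $G$. Then $G_x$ fixes no edge, so $G$ is not elliptic and $x$ lies in its minimal subtree. By Lemma~\ref{lem:tree}, $G_x$ is a mapping torus of smaller rank than $G$, so $G$ has rank at least two. Nor is $G$ linear: non-cyclic periodic subgroups fix unique vertices of $S$, so Proposition~\ref{prop:linear} would make $G$ elliptic.

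So $G$ has a splitting $T$, with transverse cyclic edge groups, whose vertex groups $G_v$ satisfy the lemma by induction. If $G_x$ fixes a vertex $v$ of $T$, then $G_x=(G_v)_x$ is thick. If not, Lemma~\ref{lem:tree} makes $G_x$ a finite graph of the thick groups $(G_v)_x$, with transverse cyclic edge groups.
\end{proof}

For polynomially growing free-by-cyclic groups, canonical cyclic splittings appear in \cite{AM,MutPoly,AGHW}. Here we obtain them from JSJ theory.

\begin{prop}\label{prop:cyclic}
Suppose $G$ is thick, not linear, and of rank at least two. Then $G$ has a canonical acylindrical cyclic splitting whose vertex stabilisers are thick and of smaller rank.
\end{prop}

\begin{proof}
As $G$ is finitely presented, it has a JSJ tree $J$ over cyclic subgroups, and the deformation space of $J$ is invariant under $\Aut(G)$. Each vertex group of $J$ is elliptic in every cyclic splitting, or is virtually $\Z^2$, or is the fundamental group of a compact hyperbolic surface \cite[Theorem 6.5]{GLjsj}. The last case does not occur, because by Lemma~\ref{lem:tree} the vertex groups have Euler characteristic zero. The same lemma shows that the edge groups are transverse.

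Let $S$ be a cyclic splitting relative to tori, given by Lemma~\ref{lem:alternative}. The vertex groups of $J$ are elliptic in $S$. So are the cylinder stabilisers, since each is non-cyclic and periodic or else contains an edge group of $J$ with finite index. Let $T$ be obtained from $J_c$ by collapsing all edges with non-cyclic stabiliser. It is canonical and relative to tori. Two vertex groups of $J_c$ joined by a collapsed edge fix the same unique vertex of $S$. So the vertex groups of $T$ are elliptic in $S$, and $T$ is not a point.

Two edges of $T$ fixed by the same non-trivial element come from edges at the same cylinder vertex, so $T$ is acylindrical. The claim about vertex stabilisers follows from Lemmas~\ref{lem:tree} and~\ref{lem:closure}.
\end{proof}

\subsection{Peripheral subgroups}

\begin{lem}\label{lem:poly}
Suppose $\phi$ is an automorphism of $\Gamma$ under which the length of every conjugacy class grows at most polynomially. Then $G=\Gamma\rtimes_\phi\Z$ is thick.
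\end{lem}

\begin{proof}
The hypothesis passes to powers of $\phi$ and to invariant quasiconvex subgroups, as one sees by comparing stable lengths. We induct on the rank of $\Gamma$, which we may assume is not cyclic.

Suppose $\Gamma$ is freely decomposable. Then $\phi$ is irreducible relative to a maximal proper invariant free factor system, so it is represented by a train track map on a free splitting \cite[Section 8]{FM}. If the stretching factor exceeded $1$, a legal conjugacy class would grow exponentially. So the map is an isometry, and $G$ acts on this tree with cyclic edge stabilisers. Now apply Lemma~\ref{lem:tree} and induction.

Suppose $\Gamma$ is one-ended. Then $G$ acts on the tree given by Theorem~\ref{thm:jsj} for $\Gamma$. Refine it at the QH vertices, using the canonical reduction systems of the induced mapping classes. No pseudo-Anosov piece occurs, by the growth hypothesis. So in the new $G$-tree the vertex stabilisers are periodic and the edge stabilisers have the form $\Z\rtimes\Z$. Thus $G$ is linear.
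\end{proof}

\begin{prop}\label{prop:relhyp}
Every non-cyclic mapping torus $G$ is hyperbolic relative to a finite family $\cP$ (possibly empty, or $\{G\}$) of non-cyclic thick mapping tori. The conjugacy classes of these are permuted by $\Aut(G)$.
\end{prop}

\begin{proof}
Cyclic peripheral subgroups can be discarded, so we allow them, and induct on the rank. Take a base realising the rank, which we may assume is at least two. If $\phi$ is surjective, Dahmani and Krishna \cite[Theorems 1.1 and 1.2]{DK} show that $G$ is hyperbolic relative to the mapping tori of finitely many quasiconvex subgroups whose conjugacy classes all grow polynomially. These are thick by Lemma~\ref{lem:poly}.

Otherwise \eqref{eq:dagger} holds, and Proposition~\ref{prop:dichotomy} applies. If $G$ is hyperbolic relative to mapping tori of smaller rank, we replace each by its own peripheral subgroups \cite[Corollary 1.14]{DS}. So suppose that $G$ has a cyclic splitting. By Lemma~\ref{lem:tree} and induction, each vertex group is hyperbolic relative to thick subgroups. By adding maximal cyclic subgroups to these families \cite{Osin}, we make all the edge groups parabolic.

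Form a forest with a vertex $(v,P)$ for each maximal parabolic subgroup $P$ of each $G_v$, in which each edge $e=[v,w]$ of the splitting joins the two vertices $(v,P)$ and $(w,P')$ with $G_e\le P\cap P'$. By the combination theorem of Bigdely and Wise \cite[Theorem A]{BW}, $G$ is hyperbolic relative to the stabilisers of the components. Each of these is a finite graph of thick groups with transverse cyclic edge groups, so is a thick mapping torus by Lemma~\ref{lem:converse}.

For the last claim it is enough to show that any subgroup isomorphic to a thick group is elementary. This is true of a subgroup commensurating an infinite cyclic group, which covers periodic groups and those of rank at most one. Suppose a subgroup acts on a tree with elementary vertex stabilisers and non-trivial edge stabilisers. Then the vertex stabilisers all lie in one maximal elementary subgroup, and by malnormality so does the whole subgroup. This covers linear groups, and then all thick groups.
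\end{proof}

\section{Automorphisms which preserve a splitting}\label{sec:aut}

\subsection{Marked McCool groups}

Let $G$ be a group and $\cH$ a finite family of finitely generated subgroups. Let $\Omega$ be a $G$-set with finitely many orbits and finitely generated stabilisers. Consider pairs $(\alpha,\gamma)$, where $\alpha$ represents an element of $\MC(G;\cH)$ and $\gamma\colon\Omega\to G$ satisfies
\[\gamma(g\omega)=\alpha(g)\gamma(\omega)g^{-1}.\]
To give $\gamma$ is to choose, for one $\omega$ in each orbit, an element $\gamma(\omega)$ such that $\alpha=\Ad(\gamma(\omega))$ on $G_\omega$. These pairs form a group under
\[(\alpha,\gamma)(\alpha',\gamma')=\big(\alpha\alpha',\ \omega\mapsto\alpha(\gamma'(\omega))\gamma(\omega)\big).\]
The pairs $(\Ad(g),g)$ form a normal subgroup, and the quotient is the \emph{marked McCool group} $\MC(G;\cH;\Omega)$. It is the analogue of a mapping class group fixing the boundary pointwise, and was considered by Levitt \cite[Section 4]{LevHyp}. If $\Omega$ is empty it is $\MC(G;\cH)$. Otherwise, with $\omega$ ranging over orbit representatives, there is an exact sequence
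\begin{equation}\label{eq:ses}
1\to\Big(\prod_\omega C_G(G_\omega)\Big)\Big/Z(G)\to\MC(G;\cH;\Omega)\to\MC(G;\cH\cup\{G_\omega\})\to1.
\end{equation}

A \emph{twist} is the class of a pair $(\id,\gamma)$ with $\gamma(\omega)\in G_\omega$ for all $\omega$, so that in fact $\gamma(\omega)\in Z(G_\omega)$. Twists are central. We call a subgroup of $\MC(G;\cH;\Omega)$ \emph{good} if it forms a good pair with the group of twists that it contains. If $G$ is a mapping torus, $\MC^\chi(G;\cH;\Omega)$ is the subgroup on which $\chi\alpha=\chi$ and $\chi\gamma$ is constant.

\begin{defn}\label{def:tame}
A mapping torus $G$ is \emph{tame} if $\MC(G;\cH;\Omega)$ and $\MC^\chi(G;\cH;\Omega)$ are good for every $\cH$, and every $\Omega$ whose stabilisers are transverse.
\end{defn}

We will show that every mapping torus is tame. Transversality is needed: marking the base of $\BS(1,2)$ gives the group $\Z[1/2]$.

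\begin{lem}\label{lem:rankone}
Mapping tori of rank at most one are tame.
\end{lem}

\begin{proof}
The kernel in \eqref{eq:ses} is polycyclic, by Lemma~\ref{lem:cent}(i). The groups $\Out(\Z)$ and $\Out(\BS(1,-1))$ are finite. For $|n|\ge2$ we have $\Aut(\BS(1,n))=\Z[1/n]\rtimes\Z[1/n]^\times$, and the subgroup $(n-1)\Z[1/n]$ is inner, so $\Out(\BS(1,n))$ is polycyclic. In $\GL_2(\Z)$ the stabiliser of $\chi$, or of a non-zero vector, is virtually cyclic. So each group in Definition~\ref{def:tame} is virtually polycyclic, unless it is $\GL_2(\Z)$ itself, which is virtually free and contains no non-trivial twists.
\end{proof}

\begin{lem}\label{lem:product}
Let $C_1,\dots,C_k$ be subgroups of a mapping torus with each $C_i\cap K$ hyperbolic. If $\prod(C_i\cap K)\le E\le\prod C_i$ and $D$ is central in $E$, then $(E,D)$ is good.
\end{lem}

\begin{proof}
Put $N=\prod(C_i\cap K)$. A central subgroup $D'$ meets $N$ inside the product of the cyclic factors, so $N/(N\cap D')$ is of type VF. Since $E/N$ is finitely generated abelian, $D'$ is finitely generated and Lemma~\ref{lem:ext} applies to $E/D'$.
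\end{proof}

\subsection{Gluing}

Let $T$ be a cocompact splitting of a group $G$, with edge set $ET$. Suppose that each group $G_\omega$, and each member of $\cH$, has a non-empty bounded fixed subtree. Equivariantly \emph{attach} each $\omega$, and each $H\in\cH$, to a vertex nearest to the centre of this subtree. We conjugate the members of $\cH$ so that they are attached to chosen orbit representatives. Let $\cH_v$ consist of the members of $\cH$ attached to $v$, and let $\Omega_v$ consist of the edges at $v$ and the points of $\Omega$ attached to $v$.

Say that an element $[\alpha,\gamma]$ of $\MC(G;\cH;ET\sqcup\Omega)$ \emph{respects} $T$ if $\alpha$ preserves $T$, with $\alpha_T(v)=\gamma(\omega)v$ for every $v$ and every $\omega\in\Omega_v$. For each $v$ it then has a representative with $\alpha_T(v)=v$, which can be restricted to $G_v$ and $\Omega_v$. The following is a form of the description of automorphisms of graphs of groups in \cite{BJ,LevHyp}.

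\begin{lem}\label{lem:glue}
Restriction is an isomorphism from the group of elements respecting $T$ to $\prod_v\MC(G_v;\cH_v;\Omega_v)$, where $v$ ranges over orbit representatives.
\end{lem}

\begin{proof}
First ignore $\cH$, and allow $\alpha$ to be any endomorphism. For a non-empty $G$-set, the class of $(\alpha,\gamma)$ is determined by the function $d(\omega,\omega')=\gamma(\omega)^{-1}\gamma(\omega')$, which satisfies
\[d(\omega,\omega')d(\omega',\omega'')=d(\omega,\omega''),\qquad d(g\omega,g\omega')=gd(\omega,\omega')g^{-1}.\]
Every such function arises. Indeed it determines $\gamma$ up to left multiplication, and since $\omega\mapsto\gamma(g\omega)g$ gives the same $d$, this map equals $\alpha(g)\gamma$ for a unique $\alpha(g)$. The product of $d$ and $d'$ is $(\omega,\omega')\mapsto d(\omega,d'(\omega,\omega')\omega')\,d'(\omega,\omega')$.

Consider the monoid of those $d$, defined on $ET\sqcup\Omega$, which map $\Omega_v\times\Omega_v$ into $G_v$ for every $v$. Because $T$ is a tree, such a function is freely determined by its restrictions at the orbit representatives. The product formula is compatible with restriction. So this monoid is the product of the corresponding monoids for the $G_v$. Each of its elements defines a self-map $v\mapsto\gamma(\omega)v$ of $T$, where $\omega\in\Omega_v$, and its units are the elements respecting $T$.

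Finally, suppose $\alpha=\Ad(g)$ on $H\in\cH_v$, and $\alpha_T(v)=v$. Then $g^{-1}\alpha_T$ preserves the fixed subtree of $H$ and inverts no edge, so it fixes $v$. Hence $g\in G_v$, and the conditions imposed by $\cH$ correspond.
\end{proof}

Next we allow subgroups which are not elliptic. As in the transverse covering construction of \cite{AGHW}, we record how their minimal subtrees overlap, at the cost of a virtually polycyclic quotient. Here the overlaps are absorbed into the markings of the vertex groups.

\begin{prop}\label{prop:combine}
Let $G$ be a mapping torus of rank at least two, with $\cH$ and $\Omega$ as in Definition~\ref{def:tame}. Let $T$ be an acylindrical splitting with finitely generated edge stabilisers, preserved by a finite index subgroup $O$ of $\MC(G;\cH\cup\{G_\omega\})$. Suppose that for each edge $e$, every element of $O$ has a representative which fixes $e$ and is the identity on $G_e$. Suppose also that one of the following holds.
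\begin{enumerate}[(a)]
\item The edge stabilisers are virtually abelian, and the vertex stabilisers are tame mapping tori.
\item The groups $G_\omega$ and the members of $\cH$ are elliptic. Each $G_v$ is a tame mapping torus or is \emph{rigid}, in the following sense: $Z(G_v)=1$; we have $C_{G_v}(G_e)\le G_e$ for the edges $e$ at $v$; and every element of $O$ has a representative which fixes $v$ and is the identity on $G_v$.
\end{enumerate}
Then $\MC(G;\cH;\Omega)$ and $\MC^\chi(G;\cH;\Omega)$ are good.
\end{prop}

\begin{proof}
Call these groups $E$ and $E^\chi$. By acylindricity $Z(G)=1$, and by Lemma~\ref{lem:tree} the edge stabilisers are transverse. Discard trivial members of $\cH$. Let $\cH_0$ and $\Omega_0$ be the parts of $\cH$ and $\Omega$ whose groups are elliptic, and attach them to vertices. Let $\Omega_1$ be the rest of $\Omega$, together with one new orbit $G/H$ for each $H\in\cH\setminus\cH_0$. For $\nu\in\Omega_1$ let $T_\nu$ be the minimal subtree of $G_\nu$.

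Let $R\le\MC(G;\cH_0;ET\sqcup\Omega_0\sqcup\Omega_1)$ consist of the elements which respect $T$ once $\Omega_1$ is forgotten, and which induce inner automorphisms at the rigid vertices. Forgetting markings gives a homomorphism $p\colon R\to E$. Its image has finite index, because it contains every element lying over $O$. Indeed the hypothesis on edges supplies the elements $\gamma(e)$. The condition for $\omega\in\Omega_0$ is automatic, since $\gamma(\omega)^{-1}\alpha_T$ preserves the fixed subtree of $G_\omega$.

For $\nu\in\Omega_1$ the isometry $\gamma(\nu)^{-1}\alpha_T$ commutes with $G_\nu$. If $G_\nu$ is cyclic, this isometry translates the line $T_\nu$. Otherwise $G_\nu$ acts irreducibly, by acylindricity, and the isometry is the identity on $T_\nu$. These translations define a homomorphism from $R$ to a finitely generated abelian group. Let $R_1$ be its kernel.

On $R_1$ we have $\gamma(\nu)^{-1}\gamma(e)\in G_e$ for each edge $e$ of $T_\nu$. This defines a homomorphism $R_1\to G_e$, because $\alpha=\Ad(\gamma(e))$ on $G_e$. There are finitely many orbits of such pairs $(\nu,e)$. So if $R_0$ is the common kernel, $R_1/R_0$ is finitely generated and virtually abelian. (In case (b), $R_0=R$.)

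Forgetting $\Omega_1$ identifies $R_0$ with the group of elements which respect $T$, are inner at the rigid vertices, and have $\gamma$ constant on the edges of each $T_\nu$. The last condition is local. Let $\overline\Omega_v$ be the quotient of $\Omega_v$ by the equivalence relation generated by identifying two edges whenever they lie in a common $T_\nu$. By Lemma~\ref{lem:glue},
\[R_0\cong\prod_vE_v,\]
where $E_v=\MC(G_v;\cH_v;\overline\Omega_v)$ at a tame vertex, and $E_v=\prod_{\omega\in G_v\backslash\Omega_v}C_{G_v}(G_\omega)$ at a rigid one.

We check that each $E_v$ is good. Consider the incidence graph between the edges at $v$ and those $\nu$ with $v\in T_\nu$. The group $G_v$ acts cocompactly on it. Its vertex stabilisers $G_e$ and $G_\nu\cap G_v$ are finitely generated, the latter because $G_\nu$ and its edge groups are. So the stabilisers of its components are finitely generated. Thus the stabilisers in $\overline\Omega_v$ are finitely generated and transverse, and $E_v$ is good at a tame vertex. At a rigid vertex, $C_{G_v}(G_\omega)$ is $Z(G_\omega)$ if $\omega$ is an edge and $C_G(G_\omega)$ if not. Its intersection with $K$ is hyperbolic by Lemma~\ref{lem:cent}(i), and Lemma~\ref{lem:product} applies.

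Now let $D'\le E$ be a group of twists; it is finitely generated by Lemma~\ref{lem:cent}(i). An element of $R_0\cap p^{-1}(D')$ has the form $[\id,\gamma]$, where $\gamma(\omega)\in G_\omega$ for all $\omega\in ET\sqcup\Omega_0$. So it restricts to a twist in every $E_v$. By Lemma~\ref{lem:good}(ii), $R_0/(R_0\cap p^{-1}(D'))$ is of type VF. Applying Lemma~\ref{lem:ext} twice, so is $R/p^{-1}(D')$, which has finite index in $E/D'$.

For $E^\chi$, intersect $R$, $R_1$ and $R_0$ with $p^{-1}(E^\chi)$. On this subgroup, taking $\chi\gamma$ modulo constants is a homomorphism to a finitely generated abelian group. Its kernel in $R_0$ is the product of the subgroups of the $E_v$ on which $\chi\gamma$ is constant. These are good for the same reasons as before, and we finish with one more use of Lemma~\ref{lem:ext}.
\end{proof}

\section{Periodic mapping tori}\label{sec:periodic}

\subsection{Strategy}

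The remaining base case is that of a periodic $G$ of rank at least two. Following the approach of \cite{LevGBS,AM} for free groups, we pass to $Q=G/Z(G)$, which is a hyperbolic group with torsion.
\begin{itemize}
\item Show that the McCool groups of $Q$ are of type VF.
\item Show that twists can be detected in finite quotients of the marked McCool groups.
\item Lift both statements to $G$.
\end{itemize}

\subsection{McCool groups of hyperbolic groups with torsion}

The torsion-free case of the next result is due to Guirardel and Levitt \cite{GLmc}, and we follow their method.

\begin{prop}\label{prop:Q}
Suppose $Q$ is hyperbolic and virtually torsion-free, and $\cH$ is a finite family of finitely generated subgroups. Then $\MC(Q;\cH)$ is of type VF.
\end{prop}

\begin{proof}
We may assume $Q$ is not virtually cyclic, as otherwise $\Out(Q)$ is finite. Let $\Gamma$ be a torsion-free normal subgroup of finite index. The automorphisms of $Q$ which preserve each coset of $\Gamma$ form a finite index subgroup $N$ of $\Aut(Q)$. Since $Z(\Gamma)=1$, restriction embeds $N$ in $\Aut(\Gamma)$; see \cite[Section 5.4]{AM}. So $N/\Inn(\Gamma)$ is virtually torsion-free by (H4). It maps to $\Out(Q)$ with finite kernel and finite index image, so $\Out(Q)$ is virtually torsion-free.

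Suppose first that $Q$ has no splitting over a finite group with $\cH$ elliptic. By \cite[Section 4]{GLrel}, a finite index subgroup of $\MC(Q;\cH)$ maps, with finitely generated virtually abelian kernel, onto a product of groups $M_v\le\Out(Q_v)$. Here the $Q_v$ are the QH vertex groups of a JSJ tree, and $M_v$ maps with finite kernel onto a finite index subgroup of the mapping class group of a hyperbolic $2$-orbifold. By the first paragraph $M_v$ is virtually torsion-free, and so of type VF. In a torsion-free finite index subgroup of $\MC(Q;\cH)$ the kernel is a Bieberbach group, so Lemma~\ref{lem:ext} applies.

In general we may discard the finite members of $\cH$, since $Q$ has finitely many conjugacy classes of finite subgroups. Consider the Stallings--Dunwoody deformation space relative to $\cH$. Its trees have finite edge groups, and all have the same infinite vertex groups $Q_1,\dots,Q_r$ up to conjugacy. Each $Q_i$ is hyperbolic, and has no splitting over a finite group relative to the family $\cH_i$ that it inherits. The space is contractible \cite[Theorem 6.1]{GLdef}. So therefore is its spine, the realisation of the poset of these trees (up to subdivision) ordered by collapse.

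These trees are free splittings of $\Gamma$, so their quotient graphs have boundedly many natural edges. As there are finitely many conjugacy classes of finite subgroups in $Q$ and in each $Q_i$, there are finitely many such graphs of groups up to isomorphisms which are inner on every $Q_i$. Hence $\MC(Q;\cH)$ acts cocompactly on the spine.

Choose a torsion-free finite index subgroup $O\le\MC(Q;\cH)$ which preserves the conjugacy class of each $Q_i$, and maps into a finite index subgroup of type F in $\prod\MC(Q_i;\cH_i)$. Let $O_T$ be the stabiliser of a tree. By Lemma~\ref{lem:glue} and \eqref{eq:ses}, its image in this product has finite index, and the kernel $N_T$ agrees with $\prod_v\big(\prod_eC_{Q_v}(Q_e)\big)/Z(Q_v)$ up to finite index and finite kernels. Centralisers of finite subgroups in hyperbolic groups are hyperbolic, and the factors for which $Z(Q_v)$ is infinite are virtually abelian. So $N_T$ is torsion-free and virtually a direct product of torsion-free hyperbolic groups.

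Such a group is of type F. Indeed it is finitely presented, and of type FP by Serre's theorem. Its finiteness obstruction vanishes, because the Farrell--Jones conjecture holds for groups which are virtually products of hyperbolic groups (see \cite{BLR} and \cite[Section 6]{BLRR}) and gives $\widetilde K_0(\Z N_T)=0$. So $O_T$ is of type F. The stabiliser of a simplex has finite index in some $O_T$. Thus $O$ acts cocompactly on a contractible complex with stabilisers of type F, and is of type F \cite[Section 7.3]{Geo}.
\end{proof}

\subsection{Detecting twists}

Write $\Aut(\Gamma;X)$ for the group of automorphisms which are the identity on $X$.

\begin{lem}\label{lem:potent}
Suppose $\Gamma$ is torsion-free hyperbolic and not cyclic, and $1\ne c\in\Gamma$. Then $\langle\Ad(c)\rangle$ is full in $A=\Aut(\Gamma;c)$.
\end{lem}

\begin{proof}
Given $n$, it is enough to find a finite quotient of a finite index subgroup of $A$ in which some power of $\Ad(c)$ has order divisible by $n$. A homomorphism to $\Z$ which is non-zero on a power of $\Ad(c)$ provides one.

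Suppose $\Gamma$ is free. For a prime power $p^k$, there is a characteristic finite $p$-group quotient of $\Gamma$ in which $c^{p^k}$ is not central. The automorphism induced by $\Ad(c)$ has order divisible by $p^k$. Combining these for the primes dividing $n$ settles this case.

In general, let $\Gamma_1$ be the smallest free factor containing $c$. It is preserved by $A$. If it is not cyclic, apply Theorem~\ref{thm:jsj} to $\Gamma_1$, with $\cP=\emptyset$ and $\cH=\{\langle c\rangle\}$. Some $c^m\ne1$ fixes a non-elementary vertex $v$. It fixes only finitely many, since it fixes at most one elementary vertex and these have finite valence. So a finite index subgroup of $A$ fixes $v$ and acts on its stabiliser $V$. If $v$ is QH then $V$ has a boundary subgroup, so is free, and we use the previous case. If $v$ is rigid, a finite index subgroup of $A$ acts on $V$ by conjugations by elements of $C_V(c^m)\cong\Z$. This gives a suitable homomorphism to $\Z$.

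If $\Gamma_1$ is cyclic, let $F$ be the free group obtained by killing the one-ended Grushko factors. Then $A$ acts on $F$, and the image of $c$ is non-trivial. If $F$ is not cyclic we use the free case again. Otherwise $A$ acts trivially on $F\cong\Z$, and there is a one-ended factor $B$. For $\alpha$ in a finite index subgroup of $A$ we can write $\alpha(B)=g_\alpha Bg_\alpha^{-1}$. Sending $\alpha$ to the image of $g_\alpha$ in $F$ is a homomorphism which is non-zero on $\Ad(c)$.
\end{proof}

\subsection{Lifting through the centre}

\begin{prop}\label{prop:periodic}
Suppose $G$ is periodic and of rank at least two. Then $\MC(G;\cH;\Omega)$ and $\MC^\chi(G;\cH;\Omega)$ are good for all $\cH$ and $\Omega$, even if the stabilisers in $\Omega$ are not transverse. In particular $G$ is tame.
\end{prop}

\begin{proof}
Call these groups $E$ and $E^\chi$, let $D\le E$ be the group of twists, and assume $\chi(t)=1$. We have $Z(G)=C_G(\Gamma)=\langle z\rangle$, with $k=\chi(z)>0$. The group $Q=G/\langle z\rangle$ contains $\Gamma$ with finite index, and $C_Q(\Gamma)=1$. So $Q$ is hyperbolic and centreless, and a finite index subgroup of $\Aut(Q)$ embeds in $\Aut(\Gamma)$. We use bars for images in $Q$. Let $H_1,\dots,H_m$ be the stabilisers of orbit representatives in $\Omega$, and write $g_i$ for the corresponding values of $\gamma$. Put $\overline E=\MC(Q;\overline\cH;\bigsqcup Q/\overline H_i)$, with group of twists $\overline D$.

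\emph{Step 1: $\overline E$ is good.} Let $C_i=C_Q(\overline H_i)$, a hyperbolic group, which we identify with the group of inner automorphisms in $\Aut(Q;\overline H_i)$. There are homomorphisms $r_i\colon\overline E\to\Aut(Q;\overline H_i)$ given by $\Ad(g_i)^{-1}\alpha$. On the kernel $\prod C_i$ in \eqref{eq:ses} they are the projections. Choose torsion-free finite index subgroups $A_i\le\Aut(Q;\overline H_i)$, using (H4).

If $Z(\overline H_i)$ is infinite, it contains some $c\in\Gamma\setminus\{1\}$, and $\langle c\rangle$ has finite index in $C_i$. By Lemma~\ref{lem:potent} we can then shrink $A_i$ so that $A_i\cap C_i$ lies in any prescribed finite index subgroup of $Z(\overline H_i)$. The finite index subgroup $\overline E_1=\bigcap r_i^{-1}(A_i)$ meets $\prod C_i$ in $\prod(A_i\cap C_i)$. It meets $\overline D$ in the product of those factors for which $Z(\overline H_i)$ is infinite. So $\overline D$ is full. Also $\overline E_1/(\overline E_1\cap\overline D)$ maps onto a finite index subgroup of a McCool group of $Q$, and the kernel is a product of torsion-free hyperbolic groups. So $\overline E/\overline D$ is of type VF by Proposition~\ref{prop:Q}, and Lemma~\ref{lem:good}(ii) applies.

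\emph{Step 2: $E^\chi$ is good.} There is a natural homomorphism $\pi\colon E\to\overline E$, and $\pi(D)\le\overline D$. Let $\overline\chi\colon Q\to\Z/k$ be induced by $\chi$. Then $g\mapsto(\overline g,\chi(g))$ identifies $G$ with
\[\{(q,n)\in Q\times\Z:\overline\chi(q)\equiv n \bmod k\}.\]
It follows that $\pi$ maps $E^\chi$ isomorphically onto the finite index subgroup of $\overline E$ on which $\overline\chi$ is preserved and the $\overline\chi(g_i)$ are all equal. So $E^\chi$ is good.

\emph{Step 3: $E$ is good.} Replace $E$ by the subgroup of index at most two which fixes $z$. The kernel $A$ of $\pi$ consists of the classes with $\alpha(g)=gz^{u(\overline g)}$ and $g_i=z^{n_i}$. Here $u\in\Hom(Q,\Z)$ vanishes on the $\overline H_i$ and on the members of $\overline\cH$, and the integers $n_i$ are taken up to a common shift. So $A$ is finitely generated abelian. For each $n$, the conditions $\chi\alpha\equiv\chi$ and $\chi(g_i)\equiv\chi(g_j)$ modulo $nk$ define a finite index subgroup of $E$ which meets $A$ in $A^n$. So $A$ is full.

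By Step 1 the pair $(\pi(E),\pi(D))$ is good. Hence $E/AD$ is of type VF, and $AD$ is full by Lemma~\ref{lem:good}(iii). Lemma~\ref{lem:good}(i) now shows that $E/D'$ is of type VF for every $D'\le D$.
\end{proof}

\section{The general case}

\subsection{Proofs of the main theorems}

\begin{thm}\label{thm:tame}
Every mapping torus is tame.
\end{thm}

\begin{proof}
Mapping tori which have rank at most one or are periodic are tame, by Lemma~\ref{lem:rankone} and Proposition~\ref{prop:periodic}. Any other linear mapping torus has the canonical splitting of Proposition~\ref{prop:linear}. The outer automorphisms which act trivially on the quotient graph, and have trivial image in each $\Out(G_e)$, form a subgroup of finite index. So Proposition~\ref{prop:combine}(a) shows that linear mapping tori are tame. The same argument, with the splitting of Proposition~\ref{prop:cyclic} and induction on the rank, shows that thick mapping tori are tame.

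Now suppose $G$ is not thick, and fix $\cH$ and $\Omega$. Take $\cP$ from Proposition~\ref{prop:relhyp}. By Lemma~\ref{lem:tree}, $G$ has no free splitting. Let $T$ be the tree of Theorem~\ref{thm:jsj} for the family $\cH\cup\{G_\omega\}$. It is preserved by a finite index subgroup $O$ of $\MC(G;\cH\cup\{G_\omega\})$. It has no QH vertex. For the stabiliser of one would be $G$ itself or, after collapsing the edges not meeting its orbit, a vertex group in a cyclic splitting; in both cases it would have Euler characteristic zero.

If $T$ is a point then it is rigid, and $O$ is finite. We conclude by \eqref{eq:ses} and Lemmas~\ref{lem:cent}(i) and~\ref{lem:product}. Otherwise, the stabiliser of each elementary vertex is conjugate to a member of $\cP$ or is transverse and cyclic, so it is tame. Shrink $O$ so that it acts trivially on the quotient graph and by inner automorphisms at the rigid vertices.

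At a rigid vertex $v$ the group $G_v$ is non-elementary, so $Z(G_v)=1$. The stabilisers of the edges at $v$ are the intersections of $G_v$ with distinct maximal elementary subgroups. So $C_{G_v}(G_e)\le G_e$, and a representative which fixes $v$ and is the identity on $G_v$ fixes every edge at $v$. Every edge has a rigid endpoint, so Proposition~\ref{prop:combine}(b) applies.
\end{proof}

Taking $\Omega$ to be empty in Theorem~\ref{thm:tame} gives the following.

\mccoolthm*

\mainthm*

\begin{proof}
For $\Out(G)$, take $\cH=\emptyset$. If $Z(G)=1$ then $\Inn(G)\cong G$ is of type F, so $\Aut(G)$ is of type VF by Lemma~\ref{lem:ext}. Suppose $Z(G)\ne1$. If the rank is at most one, then $G$ is $\Z$, $\Z^2$ or the Klein bottle group, and $\Aut(G)$ is finitely generated and virtually free. Otherwise $Z(G)\cap K=1$, so $G$ is periodic by Lemma~\ref{lem:cent}(ii). Then $\Aut(G)=\MC(G;\emptyset;\Omega)$, where $\Omega$ is a single free orbit, and Proposition~\ref{prop:periodic} applies.
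\end{proof}

The passage to centralisers is the one used for free groups in \cite{AMcent,AGHW}.

\centcor*

\begin{proof}
We may assume $\Gamma$ is not cyclic, so that $Z(\Gamma)=1$. Let $\phi\in\Aut(\Gamma)$ represent $\Phi\in\Out(\Gamma)$, and put $G=\Gamma\rtimes_\phi\Z$. Restriction to $\Gamma$ identifies the automorphisms of $G$ preserving $\chi$ with the automorphisms of $\Gamma$ whose outer class commutes with $\Phi$. Those which also fix $t$ correspond to the automorphisms commuting with $\phi$. Hence
\[C_{\Aut(\Gamma)}(\phi)\cong\MC^\chi(G;\emptyset;G/\langle t\rangle),\qquad C_{\Out(\Gamma)}(\Phi)/\langle\Phi\rangle\cong\MC^\chi(G;\emptyset).\]
Both are of type VF by Theorem~\ref{thm:tame}. So is $C_{\Out(\Gamma)}(\Phi)$, by Lemma~\ref{lem:ext} if $\Phi$ has infinite order and by (H4) if it has finite order.
\end{proof}

\subsection{An example}

Theorem~\ref{thm:main} does not extend to toral relatively hyperbolic groups $\Gamma$, or even to free abelian ones.

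\begin{ex}\label{ex:abelian}
Let $\phi$ be the endomorphism of $\Z^2$ with matrix $M=\left(\begin{smallmatrix}2&1\\0&2\end{smallmatrix}\right)$. Then $G=\Z^2\ast_\phi=\Z[1/2]^2\rtimes_M\Z$, and its commutator subgroup is $\Z[1/2]^2$. Since $M$ is not conjugate to $M^{-1}$, restriction maps $\Aut(G)$ onto the centraliser of $M$ in $\GL_2(\Z[1/2])$, which is
\[C=\left\{\begin{pmatrix}a&b\\0&a\end{pmatrix}:a\in\Z[1/2]^\times,\ b\in\Z[1/2]\right\}\cong\Z[1/2]^\times\times\Z[1/2].\]
So $\Out(G)$ maps onto $C/\langle M\rangle$, and is not finitely generated.
\end{ex}

\end{document}
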